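\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{dsfont}

\newcommand{\R}{\mathds R}
\newcommand{\C}{\mathds C}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{mainA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Bifurcation via elliptic periods]{On bifurcation of triply periodic minimal surfaces\\ via elliptic periods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 53A10; Secondary: 33E05, 58E12.}
\keywords{triply periodic minimal surfaces, H-family, rPD-family, tP-family, tD-family, bifurcation, elliptic integrals}

\begin{document}

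\begin{abstract}
Koiso, Piccione and Shoda proved that the H-family of triply periodic minimal surfaces has a bifurcation instant, and that each of the rPD, tP and tD families has two. We give a short proof that uses no Jacobi operator, no abstract bifurcation theorem and no numerical computation. The bifurcating surfaces are given by the Weierstrass formula, and their periods are closed by the intermediate value theorem.
\end{abstract}

\maketitle

\section{Introduction}
A triply periodic minimal surface in $\R^3$ need not be determined by its lattice, even among nearby surfaces. Koiso, Piccione and Shoda \cite{KPS} found seven such failures of uniqueness along four classical families of genus $3$. Their proof derives bifurcation from an odd jump of the Morse index, by means of a modified mean curvature operator and a bifurcation theorem for Fredholm maps. The jumps are supplied by the computer-assisted work of Ejiri and Shoda \cite{ES}. The aim of this note is to prove their main theorem directly from the Weierstrass formula.

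We begin with the precise statement. For a polynomial $P$ of degree $7$ or $8$ with simple roots, let $M_P$ be the compact Riemann surface $w^2=P(z)$, of genus $3$, and set
\[\Omega_P=(\omega_1,\omega_2,\omega_3)=\big(1-z^2,\ i(1+z^2),\ 2z\big)\frac{dz}{w}.\]
The four families are $x_a=\Re\int\lambda_0\Omega_{P_a}$, with the following data.
\[
\begin{array}{l|l|c|l}
\text{family}&P_a(z)&\lambda_0&\text{range}\\ \hline
\text{H}&z(z^3-a^3)(z^3-a^{-3})&i&0<a<1\\
\text{rPD}&z(z^3-a^3)(z^3+a^{-3})&1&a>0\\
\text{tP}&z^8+az^4+1&1&a>2\\
\text{tD}&z^8+az^4+1&i&a>2
\end{array}
\]
It is classical, and presupposed in the theorem, that the real periods form a lattice $\Lambda_a$ and that $x_a$ is a minimal embedding of the closed orientable surface $\Sigma$ of genus $3$ into $\R^3/\Lambda_a$; see \cite{Schwarz,Karcher,Meeks}. These tori are identified with one another by linear maps depending continuously on $a$. (Rescaling them to unit volume changes nothing below.)

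As in \cite{KPS}, we call $a_*$ a \emph{bifurcation instant} if there are real parameters $a_n\to a_*$ and minimal embeddings $y_n\colon\Sigma\to\R^3/\Lambda_{a_n}$ such that:
\begin{itemize}
\item[i.] $y_n\to x_{a_*}$ (we will have convergence in $C^\infty$);
\item[ii.] $y_n$ is not \emph{congruent} to $x_{a_n}$, that is, it is not a translate of a reparameterization of $x_{a_n}$.
\end{itemize}

\begin{mainA}[\cite{KPS}]
The H-family has a bifurcation instant $a_0$. Each of the rPD, tP and tD families has two distinct bifurcation instants $a_1,a_2$.
\end{mainA}

The proof also describes the instants. Let $\rho(a)$ be the ratio of the horizontal to the vertical size of $\Lambda_a$, and let $K$, $E$ be the complete elliptic integrals.
\begin{itemize}
\item For H, $a_0$ minimizes $\rho$.
\item For rPD, $a_1<1$ minimizes $\rho$ on $\left]0,1\right]$, and $a_2=1/a_1$.
\item For tP and tD, $a_1<14$ solves $K(m)=2E(m)$ with $m=\frac12+(a+2)^{-1/2}$, and $a_2>14$ minimizes the ratio $\rho$ of the tP-family on $\left[14,+\infty\right[$.
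\end{itemize}
These are the instants found in \cite{KPS}; see Remark~\ref{rem:numbers}.

The argument has three parts. At an extremum of $\rho$, two different members of the family have homothetic lattices, and this is already a bifurcation. Next, $\rho$ is holomorphic in $a$, so at a critical point it takes real values at nearby \emph{non-real} parameters. Reality of $\rho$ is exactly the period condition for the conjugate surfaces, so the conjugate family bifurcates as well. The two remaining instants come from adding $b(z^6+z^2)$ to the polynomial of tP and tD. This leaves a single scalar equation, which we solve with $b$ real for tP and with $b$ imaginary for tD.

Several ingredients come from earlier work. The reduction of the periods to elliptic integrals goes back to Schwarz \cite{Schwarz}; see also \cite{ES,EFS}. The role of the extrema of $\rho$ was observed in \cite[Section~7]{KPS}, from numerical plots. Chen and Weber \cite{CW} constructed the branches $\mathrm t\Delta$ and $\mathrm t\Pi$ issuing from tD and tP at $a_1$, and described the bifurcation locus by complete elliptic integrals. The device of dividing the period condition by the symmetry breaking parameter appears in their paper, and we claim no novelty for it or for the equation $K=2E$. Chen \cite{Chen} proved the existence of the gyroid families tG and rGL, found numerically in \cite{FH} and earlier work. He showed that they meet tD and rPD, identified the intersections numerically with instants of \cite{KPS}, and remarked that both are conjugate to ``catenoids'' of maximal height. The second part of our argument shows why such conjugates must bifurcate. We use no result of \cite{KPS,ES,CW,Chen} in the proof; in particular, we need neither the global constructions nor the asymptotic analysis of \cite{CW,Chen}.

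This note concerns Theorem~A only. The general Morse index criterion and the local rigidity theorems of \cite{KPS} are neither used nor reproved.

\section{The period setup}
\subsection{Notations and terminology}
For $v>0$ and $u>-2\sqrt v$, set
\[I(u,v)=\int_0^\infty\frac{dx}{\sqrt{x(x^2+ux+v)}}=\int_{-\infty}^\infty\frac{dx}{\sqrt{x^4+ux^2+v}}.\]
The few properties of $I$, $K$ and $E$ that we need are collected in Lemma~\ref{lem:elliptic}.

The Gauss map of $\Re\int\lambda\Omega_P$, $\lambda\in\C\setminus\{0\}$, is $z$ under stereographic projection. Its set of branch values, $Z(P)$, consists of the roots of $P$, together with $\infty$ if $\deg P=7$. The antipodal map is $z\mapsto-1/\bar z$. All polynomials $P$ will be monic, and perturbations will preserve the degree. Nearby curves $M_P$ are identified smoothly with $\Sigma$, so that $\Omega_P$ depends smoothly on $P$ and cycles do not depend on $P$.

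Parameters $p$ will range over a small complex ball with real center.

\begin{definition}
A family of $1$-forms $\omega(p)$ has \emph{type $(A,B)$} if $A,B$ are holomorphic functions of $p$, real and nonzero for real $p$, and for each cycle $\gamma$ there are real constants $r,s$, independent of $p$, with
\[\int_\gamma\omega(p)=rA(p)+isB(p).\]
\end{definition}

Forms of type $(A,B)$ are closed under linear combinations with real constant coefficients. They are also closed under pull-back by maps depending continuously on $p$, since the induced map in homology is constant. Multiplication by $\pm i$ turns type $(A,B)$ into type $(B,A)$.

\begin{lemma}\label{lem:type}
Let $q_p(x)$ be a cubic or a quartic with simple roots, whose coefficients are holomorphic in $p$ and real for real $p$. Then $dx/y$ on the curve $y^2=q_p(x)$ has a type $(A,B)$. If $q_p$ is $x(x^2+ux+v)$ or $x^4+ux^2+v$, with $v>0$ and $u>-2\sqrt v$ for real $p$, one can take $A=I(u,v)$.
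\end{lemma}
\begin{proof}
For real $p$, the map $(x,y)\mapsto(\bar x,\bar y)$ is an orientation reversing involution of a torus. Hence the real homology has a basis $\alpha,\beta$ of eigenvectors, with eigenvalues $1$ and $-1$. Put $A=\int_\alpha dx/y$ and $iB=\int_\beta dx/y$. For real $p$ these $A,B$ are real, and they are nonzero because the periods span $\C$ over $\R$. In the two special cases, take for $\alpha$ half of the loop over $[0,\infty]$, respectively the loop $x\in\R\cup\{\infty\}$, $y>0$.
\end{proof}

\subsection{The periods of the four families}\label{sub:periods}
We enlarge the tP and tD data to
\[P_{a,b}(z)=z^8+b(z^6+z^2)+az^4+1,\qquad\text{$b$ near $0$}.\]
Put $\tau=a^{-1}+a$ for H, and $\tau=a^{-1}-a$ for rPD. In each row of the following table, direct substitution shows that $(x,y)$ satisfies the last column and that $dx/y$ is a nonzero real constant times the listed form.
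\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|c|l}
&\text{form}&x&y&y^2\\ \hline
\text{H}&i\omega_1&\tau-z-z^{-1}&iw/z^2&x(x^2-3\tau x+3\tau^2-3)\\
&i\omega_3&-z^3&izw&x\big(x^2+(a^3+a^{-3})x+1\big)\\ \hline
\text{rPD}&\omega_2&z^{-1}-z-\tau&iw/z^2&x(x^2+3\tau x+3\tau^2+3)\\
&\omega_3&z^3-a^3&zw&x\big(x^2+(2a^3+a^{-3})x+a^6+1\big)\\ \hline
P_{a,b}&\omega_1&z+z^{-1}&w/z^2&x^4+(b-4)x^2+a+2-2b\\
&\omega_2&i(z-z^{-1})&w/z^2&x^4+(-b-4)x^2+a+2+2b\\
&\omega_3&z^2&w&x^4+b(x^3+x)+ax^2+1
\end{array}
\]

\begin{proposition}\label{prop:periods}
In each family, near each real parameter, the first two components of $\lambda_0\Omega_{P_a}$ have a common type $(A,B)$ and the third has a type $(C,D)$. One can take
\[
\begin{array}{lll}
\text{\rm H:}&A=I(-3\tau,3\tau^2-3),&C=I(a^3+a^{-3},1);\\
\text{\rm rPD:}&A=I(3\tau,3\tau^2+3),&C=I(2a^3+a^{-3},a^6+1);\\
\text{\rm tP:}&A=I(-4,a+2),&C=I(a,1).
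\end{array}
\]
For tD one can take the types $(B,A)$ and $(D,C)$, where $A,B,C,D$ belong to tP.

Moreover, the functions of tP extend to functions of $(a,b)$ in such a way that the components of $\Omega_{P_{a,b}}$ have types
\begin{equation}\label{eq:typesab}
\big(A(a,b),B(a,b)\big),\quad\big(A(a,-b),B(a,-b)\big),\quad\big(C(a,b),D(a,b)\big).
\end{equation}
Here $A(a,b)=I(b-4,a+2-2b)$, and $C,D$ are even in $b$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:type} to each row of the table. For H and rPD one horizontal component is missing. But with $\zeta=e^{2\pi i/3}$, the automorphism $(z,w)\mapsto(\zeta z,\zeta^2w)$ rotates $(\omega_1,\omega_2)$ by the angle $2\pi/3$. So the missing component is a real combination of the listed one and its pull-back.

In the last row, $x\mapsto-x$ maps the curve for $(a,b)$ to the curve for $(a,-b)$. It commutes with conjugation, so it preserves the lines spanned by $\alpha$ and by $\beta$. Thus $C(a,-b)$ and $D(a,-b)$ are constant multiples of $C(a,b)$ and $D(a,b)$. Setting $b=0$ shows that both constants equal $1$.
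\end{proof}

\section{Bifurcation}
Fix one of the four families, a real parameter $a_*$, and any choice of types $(A,B)$, $(C,D)$ for $a$ near $a_*$. Thus
\begin{equation}\label{eq:periods}
\int_\gamma\lambda_0\Omega_{P_a}=\big(r_1A+is_1B,\ r_2A+is_2B,\ r_3C+is_3D\big),
\end{equation}
where the real numbers $r_j,s_j$ depend only on $\gamma$. Put
\[\rho=A/C,\qquad\rho^*=B/D.\]
Note that $a\mapsto P_a$ is injective on a complex neighborhood of $a_*$, because the coefficient of $z^4$ has nonzero derivative.

We say that a pair $(P,\lambda)$ has \emph{width} $h\in\R$ and \emph{height} $k\in\R$ if
\[\Re\int_\gamma\lambda\Omega_P=(r_1h,r_2h,r_3k)\qquad\text{for all $\gamma$}.\]
For real $a$, the pair $(P_a,\lambda_0)$ has width $A(a)$ and height $C(a)$. A sequence $(P^{(n)},\lambda_n)\to(P_{a_*},\lambda_0)$ is \emph{admissible} if its terms have widths $h_n\to A(a_*)$ and heights $k_n\to C(a_*)$.

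\begin{lemma}\label{lem:criterion}
Suppose that there are an admissible sequence and real numbers $a_n\to a_*$ with $\rho(a_n)=h_n/k_n$ and $P^{(n)}\ne P_{a_n}$. Then $a_*$ is a bifurcation instant.
\end{lemma}
\begin{proof}
Multiply $\lambda_n$ by $A(a_n)/h_n$, which tends to $1$. Then $y_n=\Re\int\lambda_n\Omega_{P^{(n)}}$ has the same periods as $x_{a_n}$, so it is a minimal immersion of $\Sigma$ into $\R^3/\Lambda_{a_n}$. With a fixed base point of integration, $y_n\to x_{a_*}$ in $C^\infty$. Hence $y_n$ is an embedding for large $n$.

If $y_n$ is congruent to $x_{a_n}$, their unit normals agree up to reparameterization and a global sign. So $Z(P^{(n)})$ is either $Z(P_{a_n})$ or its antipodal image. The first case is excluded by $P^{(n)}\ne P_{a_n}$. For rPD, tP and tD the set $Z(P_{a_n})$ is antipodally invariant, so the second case is the same as the first. For H, the set $Z(P_{a_*})$ contains $a_*$ but not $-1/a_*$, so the second case fails for large $n$ by continuity.
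\end{proof}

\begin{theorem}\label{thm:bif}
Each of the following conditions implies that $a_*$ is a bifurcation instant:
\begin{itemize}
\item[(a)] $\rho$ is not injective on any real neighborhood of $a_*$, as happens at a local extremum;
\item[(b)] the derivative of $\rho^*$ vanishes at $a_*$;
\item[(c)] the family is tP or tD, and $a\mapsto\partial_b\big|_{b=0}\,I(b-4,a+2-2b)$ changes sign at $a_*$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) Choose real $a_n\ne c_n$, both tending to $a_*$, with $\rho(a_n)=\rho(c_n)$. Apply Lemma~\ref{lem:criterion} to the sequence $(P_{c_n},\lambda_0)$.
\smallskip

In the other two cases we may assume that (a) fails. Then $\rho$ maps a real neighborhood of $a_*$ homeomorphically onto a neighborhood of $\rho(a_*)$. For any admissible sequence, we can therefore solve $\rho(a_n)=h_n/k_n$ with $a_n\to a_*$, for large $n$. So it suffices to find an admissible sequence whose polynomials differ from every $P_a$ with $a$ real and close to $a_*$.
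\smallskip

(b) There are non-real $c_n\to a_*$ with $\rho^*(c_n)\in\R$. This is clear if $\rho^*$ is constant. Otherwise $\rho^*(a)-\rho^*(a_*)=\kappa(a-a_*)^\ell+\cdots$, with $\kappa\ne0$ real and $\ell\ge2$, and
\[\Im\rho^*(a_*+\varepsilon e^{i\theta})=\kappa\varepsilon^\ell\big(\sin\ell\theta+O(\varepsilon)\big).\]
For small $\varepsilon>0$ this has opposite signs at $\theta=\frac\pi{2\ell}$ and $\theta=\frac{3\pi}{2\ell}<\pi$, so it vanishes in between.

Put $\mu_n=B(a_*)/B(c_n)$, which tends to $1$. Both $\mu_nB(c_n)$ and $\mu_nD(c_n)$ are real. By \eqref{eq:periods}, the pair $(P_{c_n},\mu_n\lambda_0)$ has width $\Re\big(\mu_nA(c_n)\big)$ and height $\Re\big(\mu_nC(c_n)\big)$. This is the required sequence.
\smallskip

(c) Here $A,B,C,D$ and $r_j,s_j$ denote the data of tP, extended as in \eqref{eq:typesab}. The function
\[g(a,b)=\frac{A(a,b)-A(a,-b)}b,\qquad g(a,0)=2\,\partial_bA(a,0),\]
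is holomorphic, even in $b$, and real for real $(a,b)$. So it is also real when $a$ is real and $b$ is imaginary. Given a small $\delta>0$, the numbers $g(a_*\pm\delta,b)$ have opposite signs for all sufficiently small real or imaginary $b$. The intermediate value theorem gives $(c_n,b_n)\to(a_*,0)$ with $c_n$ real, $b_n\ne0$ and
\begin{equation}\label{eq:key}
A(c_n,b_n)=A(c_n,-b_n).
\end{equation}
We are free to take all $b_n$ real, or all $b_n$ imaginary. In what follows, $A,B,C,D$ are evaluated at $(c_n,b_n)$.

For tP, take $b_n$ real. All the values in \eqref{eq:typesab} are then real. By \eqref{eq:key}, the pair $(P_{c_n,b_n},1)$ has width $A$ and height $C$.

For tD, take $b_n$ imaginary. Replacing $b_n$ by $-b_n$ now conjugates the values of $A,B,C,D$. Hence $A$ is real by \eqref{eq:key}, $C$ and $D$ are real by evenness, and $B(c_n,\pm b_n)$ have the same real part. Therefore
\[\Re\int_\gamma i\,\Omega_{P_{c_n,b_n}}=-\big(s_1\Re B,\ s_2\Re B,\ s_3D\big).\]
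The real periods of the tD surface $x_a$ are $-\big(s_1B(a,0),s_2B(a,0),s_3D(a,0)\big)$. So $(P_{c_n,b_n},i)$ is admissible for tD.

In both cases $P_{c_n,b_n}$ differs from every $P_a$, since $b_n\ne0$.
\end{proof}

\section{Proof of Theorem A}
We use the functions $A$ and $C$ of Proposition~\ref{prop:periods}. For real $a$, the ratio $\rho=A/C$ is positive and smooth on the whole parameter range. The labels (I1)--(I5) refer to Lemma~\ref{lem:elliptic}.

\subsection{H-family}
As $a\to0$, (I2) shows that $A$ is asymptotic to a positive multiple of $a^{1/2}$, while $C=O(a)$ by (I3). As $a\to1$, we have $\tau\to2$, and the argument of $K$ in formula (I2) for $A$ tends to $1$. So $A\to\infty$, while $C\to I(2,1)$. Thus $\rho\to\infty$ at both ends of $\left]0,1\right[$, and $\rho$ attains its minimum at some $a_0$. By Theorem~\ref{thm:bif}(a), this is a bifurcation instant.

\subsection{rPD-family}
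As $a\to0$, $A$ is again asymptotic to a positive multiple of $a^{1/2}$, and $C\le I(a^{-3},1)=O(a)$ by (I1) and (I3). So $\rho\to\infty$. At $a=1$ we have $\tau=0$ and $\tau'=-2$, and (I1) gives
\[A'(1)=-6\,\partial_uI(0,3)>0,\qquad C'(1)=3\,\partial_uI(3,2)+6\,\partial_vI(3,2)<0.\]
Hence $\rho'(1)>0$, and the minimum of $\rho$ on $\left]0,1\right]$ is attained at some $a_1<1$. By Theorem~\ref{thm:bif}(a), this is a bifurcation instant.

The map $(z,w)\mapsto(-z,iw)$ is an isomorphism $M_{P_a}\to M_{P_{1/a}}$, and it pulls $\Omega_{P_{1/a}}$ back to $i(\omega_1,\omega_2,-\omega_3)$. So for $a$ near $a_2=1/a_1$ we may use the types $\big(B(1/a),A(1/a)\big)$ and $\big(D(1/a),C(1/a)\big)$. With this choice $\rho^*(a)=\rho(1/a)$, which has a critical point at $a_2$. By Theorem~\ref{thm:bif}(b), $a_2>1$ is a second bifurcation instant.

\subsection{tP-family and tD-family}
Put $\nu=\sqrt{a+2}$ and $m=\frac12+\frac1\nu$. By (I2),
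\[A(a,b)=2N^{-1/2}K\Big(\frac12+\frac{4-b}{4N}\Big),\qquad N=\sqrt{a+2-2b}.\]
At $b=0$, the $b$-derivative of $N$ is $-1/\nu$, and that of the argument of $K$ is $-\frac1{4\nu}+\frac1{\nu^3}=-m(1-m)/\nu$. Using (I4), we get
\[\partial_bA(a,0)=\nu^{-3/2}\Big[\big(m-\tfrac12\big)K(m)-2m(1-m)K'(m)\Big]=\tfrac12\nu^{-3/2}\big[K(m)-2E(m)\big].\]
The function $K-2E$ is strictly increasing and tends to $+\infty$ as $m\to1$, that is, as $a\to2$. By (I5) it is negative at $m=\frac34$, that is, at $a=14$. So $\partial_bA(a,0)$ changes sign at a unique $a_1\in\left]2,14\right[$. By Theorem~\ref{thm:bif}(c), this is a bifurcation instant for both families.

Now let $\rho$ be the ratio of the tP-family. By (I2) and (I4),
\[C=2K\Big(1-\frac{\nu^2}4\Big)=\frac4\nu K\Big(1-\frac4{\nu^2}\Big),\qquad\text{so}\qquad\rho=\frac{\sqrt\nu}2\,\frac{K\big(\frac12+\frac1\nu\big)}{K\big(1-\frac4{\nu^2}\big)}.\]
At $a=14$ we have $\nu=4$, and both arguments of $K$ in $\rho$ equal $\frac34$. There, by (I4) and (I5),
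\[\frac{d\log\rho}{d\nu}=\frac18-\frac3{16}\,\frac{K'}K=\frac{K-2E}{4K}<0.\]
As $a\to\infty$, $A$ is asymptotic to a positive multiple of $a^{-1/4}$ and $C=O(a^{-1/3})$, so $\rho\to\infty$. Hence the minimum of $\rho$ on $\left[14,+\infty\right[$ is attained at some $a_2>14$. By Theorem~\ref{thm:bif}(a), this is a bifurcation instant for tP. The ratio $\rho^*$ of tD is the ratio $\rho$ of tP, so by Theorem~\ref{thm:bif}(b) it is also one for tD. Since $a_1<14<a_2$, Theorem~A is proved.\qed

\begin{remark}\label{rem:numbers}
Up to constant factors, the ratios $\rho$ of H, rPD and tP are the lattice ratios plotted in \cite[Section~7]{KPS}. Their minima are located there at $0.49701$, $0.494722$ and $28.7783$, approximately. The root $m\approx0.826115$ of $K=2E$ gives $a_1\approx7.40284$. Our seven instants are thus those of \cite{KPS}; the decimal values play no role in the proof. As in \cite{KPS}, nothing is claimed about the other degenerate member of the H-family, at $a\approx0.71479$.
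\end{remark}

\section{Remarks on the geometry of the bifurcating surfaces}
The branches given by Theorem~\ref{thm:bif}(a) consist of rescaled members of the original family. The other two constructions produce different surfaces.

\begin{proposition}
Consider the admissible sequences constructed in parts {\rm(b)} and {\rm(c)} of Theorem~\ref{thm:bif}, at $a_2$ for rPD and tD, and at $a_1$ for tP and tD. For large $n$, they define embedded triply periodic minimal surfaces that are not similar to any member of the four families.
\end{proposition}
\begin{proof}
The real periods of an admissible sequence are the images of those of $x_{a_*}$ under linear maps tending to the identity. So they form lattices, and the surfaces are embedded for large $n$. The set $Z(P)$, up to $\mathrm O(3)$, is invariant under similarities.

Except in the case of tP, the polynomial $P=P^{(n)}$ has the form $P_{c,b}$ or $z^7+cz^4-z$, with a non-real coefficient. Then $z^8\,\overline{P(-1/\bar z)}$, which is $P$ with conjugated coefficients, is not a multiple of $P$. So $Z(P)$ is not antipodally invariant, and this excludes rPD, tP and tD. Suppose that infinitely many of these sets were isometric to branch sets of H surfaces. They converge to eight distinct points, so the parameters of the H surfaces would stay in a compact subset of $\left]0,1\right[$. In the limit we would get an H surface with antipodally invariant branch set, which is impossible.

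In the case of tP, the coefficients of $P_{c_n,b_n}$ are real, and $Z(P_{c_n,b_n})$ is the vertex set of a box symmetric in the coordinate planes. Its base is not a square, since $b_n\ne0$. The limit box has a square base but is not a cube, since $a_1\ne14$. So for large $n$ the three edge lengths are distinct, and the box has no rotation of order $3$ or $4$. Every branch set in the four families has such a rotation.
\end{proof}

\appendix
\section{Auxiliary results}
For $m<1$, put $\Delta=\sqrt{1-m\sin^2\theta}$ and
\[K(m)=\int_0^{\pi/2}\frac{d\theta}\Delta,\qquad E(m)=\int_0^{\pi/2}\Delta\,d\theta.\]
The function $K$ is increasing and tends to $+\infty$ as $m\to1$, and $E$ is positive and decreasing. We write $K'$ for $dK/dm$.

\begin{lemma}\label{lem:elliptic}
The following hold.
\begin{itemize}
\item[(I1)] $\partial_uI<0$ and $\partial_vI<0$.
\item[(I2)] $I(u,v)=2v^{-1/4}K\big(\frac12-\frac u{4\sqrt v}\big)$.
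\item[(I3)] $I(u,1)=O(u^{-1/3})$ as $u\to+\infty$.
\item[(I4)] $2m(1-m)K'(m)=E(m)-(1-m)K(m)$, and $K(1-t^2)=t^{-1}K(1-t^{-2})$ for $t>0$.
\item[(I5)] $K(\frac34)<2E(\frac34)$.
\end{itemize}
\end{lemma}
\begin{proof}
For (I1), differentiate under the integral sign. For (I2), substitute $x=v^{1/4}\tan(\theta/2)$ in the quartic integral. For (I3), use
\[x^2+ux+1\ge(ux)^{2/3}(1+x^2)^{1/3}\]
and the integrability of $x^{-5/6}(1+x^2)^{-1/6}$ on $\left]0,+\infty\right[$. The first identity in (I4) is Legendre's formula \cite[19.4.1]{DLMF}, and the second follows from $\theta\mapsto\frac\pi2-\theta$.

For (I5), let $m=\frac34$. Then $\frac12\le\Delta\le1$, so $1/\Delta\le3-2\Delta$. Also $\Delta\ge1-\frac12\sin^2\theta$, as one sees by squaring. Hence
\[2\Delta-1/\Delta\ge4\Delta-3\ge\cos2\theta,\]
with strict inequality for $0<\theta<\frac\pi2$. Now integrate.
\end{proof}

\begin{thebibliography}{99}
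\bibitem{Chen} \textsc{H. Chen}, \emph{Existence of the tetragonal and rhombohedral deformation families of the gyroid}, Indiana Univ.\ Math.\ J. \textbf{70} (2021); arXiv:1901.04006.
\bibitem{CW} \textsc{H. Chen, M. Weber}, \emph{A new deformation family of Schwarz' D surface}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{374} (2021), 2785--2803; arXiv:1804.01442.
\bibitem{EFS} \textsc{N. Ejiri, S. Fujimori, T. Shoda}, \emph{A construction of a two-parameter family of triply periodic minimal surfaces}, preprint, 2018.
\bibitem{ES} \textsc{N. Ejiri, T. Shoda}, \emph{The Morse index of a triply periodic minimal surface}, Differential Geom.\ Appl.\ \textbf{58} (2018), 177--201; arXiv:1801.10388.
\bibitem{FH} \textsc{A. Fogden, S. T. Hyde}, \emph{Continuous transformations of cubic minimal surfaces}, Eur.\ Phys.\ J. B \textbf{7} (1999), 91--104.
\bibitem{Karcher} \textsc{H. Karcher}, \emph{The triply periodic minimal surfaces of Alan Schoen and their constant mean curvature companions}, Manuscripta Math.\ \textbf{64} (1989), 291--357.
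\bibitem{KPS} \textsc{M. Koiso, P. Piccione, T. Shoda}, \emph{On bifurcation and local rigidity of triply periodic minimal surfaces in $\R^3$}, Ann.\ Inst.\ Fourier \textbf{68} (2018), 2743--2778. Theorem and section numbers refer to arXiv:1408.0953.
\bibitem{Meeks} \textsc{W. H. Meeks III}, \emph{The theory of triply periodic minimal surfaces}, Indiana Univ.\ Math.\ J. \textbf{39} (1990), 877--936.
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Chapter 19, \texttt{https://dlmf.nist.gov}.
\bibitem{Schwarz} \textsc{H. A. Schwarz}, \emph{Gesammelte Mathematische Abhandlungen}, vol.~1, Springer, Berlin, 1890.
\end{thebibliography}
\end{document}
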